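# Wegner Estimates without a Sign Condition and the Density of States of Magnetic Schrödinger Operators with Gaussian Random Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Wegner estimate for magnetic Schrödinger operators in which the random potential is averaged along a profile that may change sign. It is linear in the volume and in the length of the energy interval, and it holds at all energies. It applies to Gaussian random potentials with decaying covariance function whose spectral density has an integrable logarithm near the origin. In particular, every Gaussian potential with exponentially decaying covariance has a locally bounded density of states in every constant magnetic field. If the field tensor is singular, as it always is in odd dimensions, the integrated density of states is absolutely continuous for every covariance function in the Schwartz class. An example shows that the Wegner estimate does not hold for all Gaussian potentials.

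## 1. Introduction

The integrated density of states $N$ counts the energy levels per volume of a particle in a random potential $V$ on $\mathbb R^d$. Its regularity is usually derived from a Wegner estimate [Weg], which bounds the mean number of finite-volume eigenvalues in an energy interval. A bound proportional to both the volume and the length of the interval makes $N$ locally Lipschitz continuous. Hupfer, Leschke, Müller and Warzel [HLMW], extending [FHLM], proved such a bound for general magnetic fields and unbounded $V$. Their theorem requires a decomposition $V=U+\lambda u$ with a *non-negative* profile $u$. For a Gaussian potential with covariance function $C$ they take $u=C*\mu$ with a finite signed measure $\mu$. If $C$ is integrable, this forces $\int C>0$.

The aim of this paper is to remove the sign condition (Theorem 3.2). For Gaussian potentials with spectral density $f=\hat C$ we obtain three results.

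- If $|C(x)|\le c(1+|x|)^{-d-\alpha}$ for some $\alpha>0$ and $\log f$ is integrable near $0$, the Wegner estimate holds with a constant independent of the vector potential (Theorem 4.1). This covers every compactly supported or exponentially decaying $C$.
- For a constant magnetic field and integrable $C$, the function $N$ is absolutely continuous as soon as $f>0$ almost everywhere near $0$. If the field tensor is singular, this condition may be replaced by mild smoothness of $\sqrt f$, so that $f$ may vanish on open sets (Theorem 4.4).
- The Wegner estimate fails for a certain non-ergodic Gaussian perturbation of the Landau Hamiltonian (Theorem 4.6).

The closest earlier result known to us is that of Veselić [Ves], who verified the hypothesis of [HLMW] for compactly supported $C$ with $\int C>0$. Tautenhahn [Tau] singled out $\int C=0$ as the difficult remaining case. Using [LPTV], he treated all exponentially decaying covariances on the lattice and announced a continuum counterpart with Veselić. The bounds in [Tau, LPTV] are at least quadratic in the volume and therefore do not control $N$. The vector-field method of Klopp [Klo, HK], adapted to Gaussian potentials by Ueki [Uek], needs no sign condition, but draws its positivity from energies outside the unperturbed spectrum.

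Our proof rests on the observation that a profile may be negative where the potential forms a high barrier, because solutions are small there. A Gaussian potential has such barriers with positive density, and we choose the profile according to their positions. The averaging lemma follows the complex-coupling idea of Combes and Hislop [CH]. It also contains a spatially varying form of the identity behind Klopp's method. The result for singular fields uses a virial identity instead of barriers. Appendix A supplies a qualitative averaging result in the spirit of the Birman–Solomyak formula [BS].

## 2. Magnetic Schrödinger Operators with Gaussian Potentials

### 2.1 Notation

Throughout, $d\ge2$. We write $\chi_S$ for the indicator function of a set $S$, $|S|$ for its Lebesgue measure, $v_\pm=\max(\pm v,0)$, and $\hat g(k)=\int \mathrm e^{-ik\cdot x}g(x)\,dx$. Scalar products are antilinear in the first entry.

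The letter $\Lambda$ denotes an open cube with edges of length at least $1$, parallel to the axes. A *cell* is such a cube with edge length in $[1,2]$. Up to a null set, $\Lambda$ is a disjoint union of at most $|\Lambda|$ cells. An energy $E_0\ge0$ is fixed, but arbitrary. Constants $c$ may change from line to line and never depend on $\Lambda$ or on the vector potential.

### 2.2 Assumptions

The vector potential $A$ has one of two properties.

**(B)** $|A|^2\in L^1_{\rm loc}(\mathbb R^d)$.

**(C)** $A_k(x)=\frac12\sum_jx_jB_{jk}$ with a constant real antisymmetric matrix $B$.

A *Gaussian random potential* is a jointly measurable, homogeneous, centred Gaussian field $V$ with continuous covariance function $C$ and $C(0)>0$. Its realizations lie in $L^d_{\rm loc}$ almost surely. If $C\in L^1$, then $f:=\hat C$ is continuous, even, non-negative and integrable. We consider three further properties.

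**(L)** $|C(x)|\le c(1+|x|)^{-d-\alpha}$ for some $\alpha\in(0,1)$, and $\int_{|k|\le r}|\log f|\,dk<\infty$ for some $r\in(0,1]$.

**(P)** $C\in L^1$, and $f>0$ almost everywhere on $\{|k|\le r\}$ for some $r\in(0,1]$.

**(R)** $C\in L^1$, $\sqrt f\in W^{1,2}_{\rm loc}$, and $|k|\,|\nabla\sqrt f|\in L^2$.

**Remark 2.1.** (i) Property (L) implies (P), and it makes $f$ Hölder continuous with exponent $\alpha$.

(ii) If $C$ decays exponentially, $f$ is real-analytic and not identically zero. Then $\log f$ is locally integrable and (L) holds.

(iii) Every $C$ in the Schwartz class has property (R). Indeed, let $M(k)$ be the supremum of the norm of the Hessian of $f$ on the unit ball around $k$. Taylor's formula gives $0\le f-t|\nabla f|+t^2M/2$ for $0\le t\le1$. The choice $t^2=f/(f+M)$ yields $|\nabla\sqrt f|\le\sqrt{f+M}$ on $\{f>0\}$.

For $C\in L^1$ we realize the potential as $V=J*\xi$, where $\xi$ is white noise and $\hat J=\sqrt f$. The Cameron–Martin space is $\mathcal H=\{J*q:q\in L^2 \text{ real}\}$, and
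$$\|h\|_{\mathcal H}^2=(2\pi)^{-d}\int|\hat h|^2/f\,dk,\qquad \|h\|_\infty\le\sqrt{C(0)}\,\|h\|_{\mathcal H}.$$
We use two standard facts [Bog, Sects. 2.4 and 4.5]. First, if $h=J*q$ with $\|q\|_2=\|h\|_{\mathcal H}$, then for measurable $F\ge0$
$$\mathbb E F(V+h)=\mathbb E\big[F(V)\,\mathrm e^{\xi(q)-\|q\|_2^2/2}\big].\tag{2.1}$$
Second, if $|F(V+h)-F(V)|\le K\|h\|_{\mathcal H}$ for all $h\in\mathcal H$, then with a universal $c>0$
$$\mathbb P\{|F-\mathbb EF|>t\}\le2\,\mathrm e^{-ct^2/K^2}.\tag{2.2}$$

### 2.3 The operators and the density-of-states measure

Let $\Pi=i\nabla+A$, and let $v\in L^d_{\rm loc}$ be real. The form
$$h^v(\phi,\psi)=\tfrac12\langle\Pi\phi,\Pi\psi\rangle+\langle\phi,v\psi\rangle$$
defines an operator $H(v)=H_{\Lambda,\mathrm X}(A,v)$ on $L^2(\Lambda)$, with Dirichlet ($\mathrm X=\mathrm D$) or Neumann ($\mathrm X=\mathrm N$) boundary condition. It is bounded below and has compact resolvent [HLMW, App. A]. We put $\nu_\Lambda(I)=\operatorname{Tr}\chi_I(H(V))$.

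On a cell $Q$, Hölder's inequality, the embedding $W^{1,1}\subset L^{d/(d-1)}$ applied to $|\psi|^2$, and $|\nabla|\psi||\le|\Pi\psi|$ give
$$\int_Q|v||\psi|^2\le\tfrac14\|\Pi\psi\|_{L^2(Q)}^2+c_d\big(1+\|v\|_{L^d(Q)}^2\big)\|\psi\|_{L^2(Q)}^2 .\tag{2.3}$$
For real Lipschitz functions $\theta$ one has the localization formula
$$\operatorname{Re}h^v(\theta^2\psi,\psi)=h^v(\theta\psi,\theta\psi)-\tfrac12\|\psi\nabla\theta\|^2 .\tag{2.4}$$
The diamagnetic inequality gives $\operatorname{Tr}\mathrm e^{-\beta H_{Q,\mathrm N}(A,0)}\le(1+2(2\pi\beta)^{-1/2})^d$ [HLMW, Sect. 4]. Hence the eigenvalues $\mu_k$ of $H_{Q,\mathrm N}(A,0)$ obey
$$\#\{k:\mu_k\le a\}\le c\,a^{d/2}\qquad(a\ge1).\tag{2.5}$$

Now assume (C), and let $V$ be either bounded and ergodic, or Gaussian with $C\in L^1$. As centred cubes $\Lambda$ exhaust $\mathbb R^d$, the measures $|\Lambda|^{-1}\nu_\Lambda$ converge vaguely, almost surely, to the non-random measure
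$$\nu(I)=\mathbb E\operatorname{Tr}\big[\chi_{[0,1]^d}\,\chi_I(H_{\mathbb R^d}(A,V))\,\chi_{[0,1]^d}\big]$$
[HLMW, Sect. 2.4]. Its distribution function is $N$. By Fatou's lemma, every continuous $\varphi\ge0$ of compact support satisfies
$$\int\varphi\,d\nu\le\liminf_{\Lambda\uparrow\mathbb R^d}|\Lambda|^{-1}\,\mathbb E\operatorname{Tr}\varphi(H(V)).\tag{2.6}$$

Finally, let $E_i$ and $\psi_i$ be the eigenvalues and orthonormal eigenfunctions of $H_{\Lambda,\mathrm D}(A,v)$. Under (C), the Feynman–Kac–Itô formula [BHL] reads
$$\sum_i\mathrm e^{-\beta E_i}|\psi_i(x)|^2=(2\pi\beta)^{-d/2}\int P_\beta(d\gamma)\,\mathrm e^{iS(\gamma)}\,\mathrm e^{-\int_0^\beta v(x+\gamma(t))dt}\,\mathbf 1\{x+\gamma\subset\Lambda\}.\tag{2.7}$$
Here $P_\beta$ is the law of the Brownian bridge from $0$ to $0$ in time $\beta$, and $S(\gamma)$ is the Itô integral of $A$ along $\gamma$. The formula also holds for rectangular boxes.

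Let $v$ be a Gaussian random potential plus a bounded function. By Jensen's inequality, *every moment of the left side of (2.7) is then bounded uniformly in $x$ and $\Lambda$.* We call this the heat-kernel bound.

## 3. Existence of the Density of States without Monotonicity

### 3.1 A Wegner estimate

For a Lipschitz function $\vartheta\ge0$ put
$$\mathcal D^U_\vartheta(\psi)=\operatorname{Re}h^U(\vartheta\psi,\psi)-(E_0+1)\langle\psi,\vartheta\psi\rangle .$$
This expression is linear in $\vartheta$. It is non-positive on eigenfunctions of $H(U)$ with eigenvalue at most $E_0$.

**Definition 3.1.** Let $Q\subset\Lambda$ be a cell, $U\in L^d_{\rm loc}$ and $\kappa>0$. A real function $u$ with $\|u\|_\infty\le1$ is *$\kappa$-coercive for $U$ on $Q$* if there is a Lipschitz function $\vartheta:\Lambda\to[0,1]$ such that all $\psi$ in the form domain satisfy
$$\langle\psi,u\psi\rangle+\mathcal D^U_\vartheta(\psi)\ge\kappa\|\chi_Q\psi\|^2 .\tag{3.1}$$

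For $\vartheta=0$ this is the condition $u\ge\kappa\chi_Q$ of [HLMW].

**Theorem 3.2.** *Assume (B), and let $\Lambda$ be decomposed into cells $Q_j$. Let $V$ be any random potential with realizations in $L^d_{\rm loc}$. Suppose that for each $j$ there are random functions $U_j,u_j$ and a random variable $\kappa_j>0$, defined on some probability space, such that*

1. *$u_j$ is almost surely $\kappa_j$-coercive for $U_j$ on $Q_j$;*
2. *$\mathbb EF(V)\le R\,\mathbb E\int_{-1/2}^{1/2}F(U_j+tu_j)\,dt$ for all measurable $F:L^d(\Lambda)\to[0,\infty]$;*
3. *$\mathbb E\big[\kappa_j^{-1}(1+\|(U_j)_-\|_{L^d(Q_j)})^{d+2}\big]\le Z$.*

*Then every Borel set $I\subset(-\infty,E_0]$ satisfies*
$$\mathbb E\,\nu_\Lambda(I)\le c\,RZ\,(1+E_0)^{1+d/2}\,|\Lambda|\,|I|,\tag{3.2}$$
*where $c$ depends only on $d$.*

*Proof.* Let $g_{jk}$ be an orthonormal eigenbasis of $H_{Q_j,\mathrm N}(A,0)$ with eigenvalues $\mu_{jk}$. Put
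$$a_j(v)=E_0+1+c_d\big(1+\|v_-\|^2_{L^d(Q_j)}\big).$$
By (2.3), a normalized eigenfunction $\psi$ of $H(v)$ with eigenvalue at most $E_0$ obeys
$$1\le E_0+1-h^v(\psi,\psi)\le\sum_{j,k}\big(a_j(v)-\tfrac12\mu_{jk}\big)_+|\langle g_{jk},\psi\rangle|^2 .$$
Summing over the eigenvalues in $I$ gives $\nu_\Lambda(I)\le\sum_jF_j(V)$, where
$$F_j(v)=\sum_k\big(a_j(v)-\tfrac12\mu_{jk}\big)_+\langle g_{jk},\chi_I(H(v))g_{jk}\rangle .$$
For $|t|\le\frac12$ we have
$$a_j(U_j+tu_j)\le\bar a_j:=c(1+E_0)\big(1+\|(U_j)_-\|_{L^d(Q_j)}\big)^2 .$$
Lemma 3.3 below and (2.5) therefore yield
$$\int_{-1/2}^{1/2}F_j(U_j+tu_j)\,dt\le c\,|I|\,\kappa_j^{-1}\,\bar a_j^{\,1+d/2}.$$
Now use assumptions 2 and 3 and sum over $j$. ∎

The averaging estimate used in this proof is the following.

**Lemma 3.3.** *Let $u$ be $\kappa$-coercive for $U$ on $Q$. For $g\in L^2(Q)$ and Borel sets $I\subset(-\infty,E_0]$,*
$$\int_{-1/2}^{1/2}\langle g,\chi_I(H(U+tu))g\rangle\,dt\le\frac{6\,|I|}{\kappa}\,\|g\|^2 .$$

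*Proof.* Let $z=E+i\varepsilon$ with $E\le E_0$ and $\varepsilon>0$. Let $t=s-i\tau$ with $|t|\le1$ and $\tau\ge0$. Suppose that $(H(U)+tu-z)\psi=g$. Pairing with $\psi$ and taking imaginary parts gives
$$\tau\langle\psi,u\psi\rangle+\varepsilon\|\psi\|^2=-\operatorname{Im}\langle\psi,g\rangle .$$
Pairing with $\vartheta\psi$ and taking real parts gives $\mathcal D^U_\vartheta(\psi)\le\operatorname{Re}\langle\vartheta\psi,g\rangle$, because $su-E\ge-1-E_0$. With (3.1) we obtain
$$\kappa\tau\|\chi_Q\psi\|^2+\varepsilon\|\psi\|^2\le2\|\chi_Q\psi\|\,\|g\| .$$

Taking $g=0$ shows that $H(U)+tu-z$ is injective. It is then invertible, since $H(U)$ has compact resolvent. Thus $G(t)=\langle g,(H(U)+tu-z)^{-1}g\rangle$ is holomorphic near the closed lower half-disc, and $|G(t)|\le2\|g\|^2/(\kappa\tau)$. On the lower unit semicircle $|1-t^2|=2\tau$. Cauchy's theorem gives
$$\frac1\pi\int_{-1}^1(1-t^2)\operatorname{Im}G(t)\,dt\le\frac{4\|g\|^2}{\kappa}.$$
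The left side is the Poisson integral, at $z$, of the measure $I\mapsto\int_{-1}^1(1-t^2)\langle g,\chi_I(H(U+tu))g\rangle\,dt$. On $(-\infty,E_0]$ this measure therefore has a density bounded by $4\|g\|^2/\kappa$. Finally, $1-t^2\ge\frac34$ for $|t|\le\frac12$. ∎

### 3.2 Passage to infinite volume

**Corollary 3.4.** *Suppose that (2.6) holds and that Theorem 3.2 applies with $R$ and $Z$ independent of $\Lambda$. Then $\nu$ has a density on $(-\infty,E_0)$ which is bounded by $cRZ(1+E_0)^{1+d/2}$.*

*Proof.* Insert (3.2) into (2.6). ∎

## 4. Application to Gaussian Random Potentials

### 4.1 Bounded density of states

**Theorem 4.1.** *Let $V$ be a Gaussian random potential with property (L). For every $E_0$ there is a constant $W$, depending only on $d$, $C$ and $E_0$, such that*
$$\mathbb E\,\nu_\Lambda(I)\le W\,|\Lambda|\,|I|$$
*for all $A$ with property (B), all $\Lambda$, both boundary conditions and all Borel sets $I\subset(-\infty,E_0]$. Under (C), the function $N$ is locally Lipschitz continuous, and $dN/dE\le W$ almost everywhere below $E_0$, whatever $B$ is.*

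**Remark 4.2.** The theorem cannot be reached by a better choice of non-negative profile. The profile of a decomposition as in [HLMW] must lie in $\mathcal H$, since shifts in other directions make the law of $V$ singular. If $f(k)=O(|k|^d)$ at the origin, then $\mathcal H$ contains no non-negative $u\ne0$.

To see this, test $u$ against $\Psi(\delta x)$, where $\Psi$ is a positive Schwartz function with $\hat\Psi$ supported in the unit ball. This gives $\int_{|k|\le\delta}|\hat u|^2\ge c\,\delta^d$ for small $\delta$, which is incompatible with $\int|\hat u|^2/f<\infty$. An example is $C=\Delta^{2d}C_0$, with $C_0$ a smooth covariance function of compact support.

We prepare the proof by introducing the barriers. For this we need only (P).

Choose a real, even Schwartz function $\psi_0\ne0$ with $\hat\psi_0$ supported in $\{|k|\le r/2\}$. Then $\Psi=\psi_0^2*\mathrm e^{-|x|^2}$ is strictly positive. For large $\rho$, a positive multiple $\Phi$ of $(\rho^2-|x|^2)\Psi(x)$ is an even Schwartz function with
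$$\operatorname{supp}\hat\Phi\subset\{|k|\le r\},\qquad\int\Phi=1,\qquad\Phi(x)<0\ \text{ for }|x|>\rho .$$
Let $m>0$ be the minimum of $-\Phi$ on the shell $\rho+1\le|x|\le\rho+2$. Put
$$\theta(x)=\min\{1,(\rho+2-|x|)_+\},\qquad M=E_0+2+2c_d+\|\Phi\|_\infty/(2m).$$
For $y\in\mathbb R^d$ let $\mathcal B_y$ be the ball of radius $\rho+2$ around $y$, and define
$$\Phi_y=\Phi(\cdot-y),\qquad\vartheta_y=2m\,\theta(\cdot-y)^2,\qquad\sigma_y=\big(1-\|(V-M)_-\|_{L^d(\mathcal B_y)}\big)_+ .$$
The event $\sigma_y>0$ means that there is a barrier at $y$.

**Lemma 4.3.** *Assume (P). Then $p:=\mathbb E\sigma_y>0$. If $\sigma_y>0$ and $\|U-V\|_\infty\le1$, then all $\psi$ in the form domain satisfy*
$$\langle\psi,\Phi_y\psi\rangle\le\mathcal D^U_{\vartheta_y}(\psi).\tag{4.1}$$

*Proof.* We may take $y=0$. Choose a smooth, even, non-zero $\hat h\ge0$ with compact support in the non-empty open set $\{f>0\}\cap\{|k|<1/(\rho+2)\}$. Then $h\in\mathcal H$, and $h\ge h(0)\cos1>0$ on $\mathcal B_0$. Hence $\sigma_0$, evaluated at $V+th$, tends to $1$ as $t\to\infty$. By (2.1) this gives $p>0$.

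Next apply (2.3) on each cell of $\Lambda$ to $(V-M)_-\chi_{\mathcal B_0}$, whose $L^d$-norm is less than $1$. We get $h^U(\theta\psi,\theta\psi)\ge(M-1-2c_d)\|\theta\psi\|^2$. By (2.4),
$$\mathcal D^U_{\vartheta_0}(\psi)\ge\int_\Lambda\big(\|\Phi\|_\infty\theta^2-m|\nabla\theta|^2\big)|\psi|^2 .$$
The bracket is at least $\Phi$ in the inner ball, on the shell and outside. ∎

*Proof of Theorem 4.1.* We verify the assumptions of Theorem 3.2 for a cell $Q$. By homogeneity we may centre $Q$ at the origin. A *scale* is a number $L\in\{4,16,64,\dots\}$, and sums over $y$ run through $\mathbb Z^d$. Put $\ell=2d+3$ and $\delta=4^{-\ell}p/8$.

*Step 1: removing the frequencies where $f$ is small.* Let $\mathcal N_L=\{|k|\le r:f(k)\le1/L\}$. Convolve the indicator function of the $L^{-1/2}$-neighbourhood of $\mathcal N_L$ with an even mollifier of radius $L^{-1/2}$. The result $\zeta_L$ takes values in $[0,1]$ and equals $1$ on $\mathcal N_L$. Its derivatives of order $n$ are $O(L^{n/2})$. By Hölder continuity, $f\le cL^{-\alpha/2}$ on its support.

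Split $\Phi=\Gamma_L+b_L$ with $\hat b_L=\zeta_L\hat\Phi$. Since $f\ge1/L$ on the support of $\hat\Gamma_L$, we have, for every $n$,
$$\|\Gamma_L\|_{\mathcal H}\le c\sqrt L,\qquad|b_L(x)|\le c_n\big(1+|x|/\sqrt L\big)^{-n},\qquad|\nabla b_L|\le c.\tag{4.2}$$
The integrability of $\log f$ shows that $\{|k|\le r:f\le cL^{-\alpha/2}\}$ has measure $o(1/\log L)$. The Fourier transforms of $\Phi$ and $b_L^2$ are supported in $\{|k|\le2\}$, so Poisson summation gives, for all $x$,
$$\sum_y\Phi(x-y)=1,\qquad\sum_yb_L(x-y)^2=\|b_L\|_2^2=o(1/\log L).\tag{4.3}$$

*Step 2: a profile at scale $L$.* Let $\eta_L(x)=\min\{1,(2-|x|/L)_+\}$, and define
$$u^{(L)}=\sum_y\eta_L(y)(p-\sigma_y)\,\Gamma_L(\cdot-y).$$
Then
$$u^{(L)}+\sum_y\eta_L(y)\sigma_y\Phi_y=p\,\eta_L+\Delta_L,\tag{4.4}$$
where
$$\Delta_L=p\Big(\sum_y\eta_L(y)\Phi_y-\eta_L\Big)-S_L,\qquad S_L=\sum_y\eta_L(y)(p-\sigma_y)\,b_L(\cdot-y).$$
The large bracket is $O(1/L)$ uniformly in $x$, by (4.3) and because $\eta_L$ has Lipschitz constant $1/L$. For $|x|>4L$, all contributing $y$ satisfy $|x-y|\ge|x|/2$. Hence (4.2) with $n=2(d+\ell+1)$ gives the deterministic bound
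$$|\Delta_L(x)|\le c\,|x|^{-\ell-1}\qquad(|x|>4L).\tag{4.5}$$

*Step 3: the error is small with high probability.* Let $h=J*q\in\mathcal H$ and $x_y\in\mathcal B_y$. For finitely supported real coefficients $\beta_y$, the decay of $C$ and Schur's test give
$$\Big|\sum_y\beta_yh(x_y)\Big|^2\le\|q\|_2^2\sum_{y,y'}\beta_y\beta_{y'}C(x_y-x_{y'})\le c\|q\|_2^2\sum_y\beta_y^2 .$$
Consequently $\sum_y\sup_{\mathcal B_y}|h|^2\le c\|h\|_{\mathcal H}^2$. Replacing $V$ by $V+h$ changes $\sigma_y$ by at most $c\sup_{\mathcal B_y}|h|$. So the centred variable $S_L(x)$ satisfies (2.2) with $K=c\|b_L\|_2$. By (4.3), the probability that $|S_L(x)|>\delta/2$ decays faster than every power of $L$, uniformly in $x$.

Call $L$ *good* if $|\Delta_L|\le\delta$ on $\{|x|\le4L\}$. We have $|\nabla S_L|\le cL^d$, so we may take a union bound over a net of mesh $L^{-d-1}$. It follows that $\mathbb P\{L\text{ is not good}\}\le c_nL^{-n}$ for every $n$.

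Fix a large deterministic scale $L_0\ge\sqrt d$. Let $L_*$ be the least scale $\ge L_0$ such that all scales $L\ge L_*$ are good. All moments of $L_*$ are finite.

*Step 4: summation over scales.* We claim that, if $L_0$ is large enough,
$$\sum_{L\ge L_*}L^{-\ell}\,(p\,\eta_L+\Delta_L)\ge\tfrac p2\,L_*^{-\ell}\,\chi_Q\qquad\text{on }\mathbb R^d.\tag{4.6}$$
Given $x$, let $L_x$ be the least scale with $L_x\ge\max(L_*,|x|)$. We estimate three contributions.

- The terms $p\,\eta_L(x)$ contribute at least $pL_x^{-\ell}$.
- For $L\ge L_x/4$ we have $|x|\le4L$. These errors add up to at most $2\cdot4^\ell\delta L_x^{-\ell}=\frac p4L_x^{-\ell}$.
- If there are scales $L_*\le L\le L_x/16$, then $|x|>L_x/4\ge4L$ for each of them. By (4.5) their errors add up to at most $cL_x^{-\ell-1}$. This is at most $\frac p4L_x^{-\ell}$ for large $L_0$.

The sum is thus at least $\frac p2L_x^{-\ell}$. Since $L_x=L_*$ on $Q$, this proves (4.6).

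With a small deterministic $\epsilon>0$, define
$$u=\epsilon\sum_{L\ge L_*}L^{-\ell}u^{(L)},\qquad\vartheta=\epsilon\sum_{L\ge L_*}L^{-\ell}\sum_y\eta_L(y)\sigma_y\vartheta_y .$$
Both series converge uniformly and $\vartheta$ is Lipschitz. For small $\epsilon$ we have $\|u\|_\infty\le1$ and $0\le\vartheta\le1$. By (4.1), (4.4) and (4.6), the function $u$ is $\kappa$-coercive on $Q$ with
$$\kappa=\epsilon\,p\,L_*^{-\ell}/2,$$
for *every* $U$ with $\|U-V\|_\infty\le1$.

*Step 5: domination of the law of $V$.* The profile $u$ depends on $V$, so we introduce auxiliary noise. Index by $i$ the pairs $(L,y)$ with $|y|\le2L$. Put $\Gamma_i=\Gamma_L(\cdot-y)$ and $w_i=wL^{-d-2}$. By (4.2) we can fix $w>0$ such that
$$\sum_i2w_i\|\Gamma_i\|_{\mathcal H}\le\min\{1,C(0)^{-1/2}\}.$$
Then every sum $\sum_it_i\Gamma_i$ with $|t_i|\le2w_i$ has norm at most $1$, both in $\mathcal H$ and in $L^\infty$. Moreover $u=\sum_iu_i\Gamma_i$ with $|u_i|\le\epsilon L^{-\ell}$. Since $\ell=2d+3$, we can arrange $\sum_i|u_i|/w_i\le1$ by decreasing $\epsilon$.

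Let the $t_i$ be uniformly distributed on $[-w_i,w_i]$, independent of each other and of $V$. The sum $h=\sum_it_i\Gamma_i$ has a symmetric law. Averaging (2.1) over $\pm h$ and using $\cosh\ge1$, we find
$$\mathbb EF(V)\le\mathrm e^{1/2}\,\mathbb EF\Big(V+\sum_it_i\Gamma_i\Big).$$
Given $V$, let the $t_i'$ be independent and uniform on $[-w_i-|u_i|,\,w_i+|u_i|]$. Put $U=V+\sum_it_i'\Gamma_i$, so that $\|U-V\|_\infty\le1$.

Fix $V$ and $|t|\le\frac12$. The event that $|t_i'+tu_i|\le w_i$ for all $i$ has probability $\prod_i(1+|u_i|/w_i)^{-1}\ge\mathrm e^{-1}$. Conditioned on it, the family $(t_i'+tu_i)$ has the law of $(t_i)$. Therefore
$$\mathbb EF(V)\le\mathrm e^{3/2}\,\mathbb E\int_{-1/2}^{1/2}F(U+tu)\,dt .$$

This is assumption 2 of Theorem 3.2, and assumption 1 was shown in Step 4. Assumption 3 follows from the Cauchy–Schwarz inequality, because $L_*$ and $\|V\|_{L^d(Q)}$ have moments of all orders. None of the constants depends on $Q$, $\Lambda$, $A$ or the boundary condition. Theorem 3.2 and Corollary 3.4 complete the proof. ∎

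### 4.2 Absolute continuity under weaker assumptions

**Theorem 4.4.** *Let $A$ have property (C), and let $V$ be a Gaussian random potential. Then $\nu$ is absolutely continuous in each of the following cases:*

*(a) $V$ has property (P);*

*(b) $V$ has property (R), and $\det B=0$.*

**Remark 4.5.** If $d$ is odd or $B=0$, part (b) and Remark 2.1(iii) cover every covariance function in the Schwartz class. This includes those for which $f$ vanishes on a whole neighbourhood of the origin.

*Proof.* We use Dirichlet boundary conditions and Proposition A.1 of the appendix. Let $\mathcal S\subset(-\infty,E_0)$ be a compact null set. It suffices to show that $\nu(\mathcal S)=0$. Choose continuous functions $\varphi_n:\mathbb R\to[0,1]$, with compact supports in $(-\infty,E_0)$, which decrease to $\chi_{\mathcal S}$. Then $\int\varphi_n\to0$.

(a) Put $Y=\int(\sigma_y-p)\Phi_y\,dy$. A centred, square-integrable, translation-covariant functional of white noise has an absolutely continuous spectral measure. This is seen chaos by chaos in its Wiener–Itô expansion. The spectral measure of $Y$ is moreover supported in $\{|k|\le r\}$. By (P) it is concentrated on $\{f>0\}$.

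For an eigenfunction $\psi$ of $H(V)$ with eigenvalue at most $E_0$, (4.1) gives $\sigma_y\langle\psi,\Phi_y\psi\rangle\le0$. Since $\int\Phi=1$, it follows that
$$p\operatorname{Tr}\varphi_n(H(V))\le-\operatorname{Tr}\big[Y\varphi_n(H(V))\big].$$
Proposition A.1 and (2.6) now give $\int\varphi_n\,d\nu\to0$.

(b) By homogeneity, the unit cube in the definition of $\nu$ may be replaced by a rotated one. We may therefore assume $B_{jd}=0$ for all $j$. Then $A_d=0$, and $A$ does not depend on $x_d$.

Write $x=(x',x_d)$, and consider the unitary dilations $g^{[s]}(x)=\mathrm e^{s/2}g(x',\mathrm e^sx_d)$. By (R),
$$J^{[s]}=J+sj+o(s)\ \text{ in }L^2,\qquad\hat j=-\tfrac12\sqrt f-k_d\,\partial_d\sqrt f .$$
The function $\hat j$ vanishes almost everywhere on $\{f=0\}$. Hence Proposition A.1 applies to the Gaussian field $Y=j*\xi$.

*Limiting measures.* Let $T_i=\frac12\|\partial_d\psi_i\|^2$. Give the eigenvalue $E_i$ of $H(V)$ the weight $1$, $T_i$ or $\langle\psi_i,Y_\pm\psi_i\rangle$, take expectations and divide by $|\Lambda|$. This defines positive measures $\bar\nu_\Lambda$, $\tau_\Lambda$ and $\mu^\pm_\Lambda$.

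We have $T_i\le E_i+\langle\psi_i,|V|\psi_i\rangle$. By the heat-kernel bound, the integral of $\mathrm e^{-\beta E}$ against each of these measures is bounded in $\Lambda$, for every $\beta>0$. Along a subsequence they therefore converge vaguely, together with their Laplace transforms, to measures $\bar\nu$, $\tau$ and $\mu^\pm$. Put $\mu=\mu^+-\mu^-$. Then $\nu\le\bar\nu$ by (2.6), and $\mu(\mathcal S)=0$ by Proposition A.1.

*A virial identity.* For $|a|<1$ let $K_a$ be the operator with form $h^{V-aY/2}(\psi,\psi)+\frac a2\|\partial_d\psi\|^2$. Rescale $x_d$ by $\sqrt{1+a}$ and apply (2.7). By dominated convergence, $|\Lambda|^{-1}\mathbb E\operatorname{Tr}\mathrm e^{-\beta K_a}$ tends to
$$\mathcal Z(a)=\frac{(2\pi\beta)^{-d/2}}{\sqrt{1+a}}\int P_\beta(d\gamma)\,\mathrm e^{iS(\gamma)}\exp\Big(\frac12\int_0^\beta\!\!\int_0^\beta C_a\big(\gamma(t)-\gamma(t')\big)\,dt\,dt'\Big).$$
Here $C_a$ is the autocorrelation function of $(J-aj/2)^{[s]}$ with $s=\frac12\log(1+a)$. This kernel equals $J+o(a)$ in $L^2$. Hence $\|C_a-C\|_\infty=o(a)$ and
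$$\mathcal Z(a)=(1-a/2)\,\mathcal Z(0)+o(a).$$

On the other hand, Peierls' inequality gives
$$\operatorname{Tr}\mathrm e^{-\beta K_a}\ge\sum_i\mathrm e^{-\beta E_i}\Big(1-\beta a\big(T_i-\tfrac12\langle\psi_i,Y\psi_i\rangle\big)\Big).$$
In the limit this becomes $\mathcal Z(a)\ge\mathcal Z(0)-\beta a\int\mathrm e^{-\beta E}\,(\tau-\frac12\mu)(dE)$. Letting $a\to0$ from both sides shows that the last integral equals $\mathcal Z(0)/(2\beta)$. Since $\mathcal Z(0)=\int\mathrm e^{-\beta E}\,\bar\nu(dE)$, uniqueness of Laplace transforms yields
$$\tau(dE)=\tfrac12\,\mu(dE)+\tfrac12\,\bar\nu\big((-\infty,E)\big)\,dE .$$
In particular $\tau(\mathcal S)=0$.

*Conclusion.* Now let $a>0$ be arbitrary. By Peierls' inequality, the number of $i$ with $E_i\le E_0$ and $aT_i\le1$ is at most
$$\mathrm e^{E_0+1}\operatorname{Tr}\exp\big(-H(V)+\tfrac a2\partial_d^2\big).$$
After the same rescaling, (2.7) bounds the expectation of this trace by $c|\Lambda|(1+a)^{-1/2}$. Therefore
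$$\int\varphi_n\,d\bar\nu\le a\int\varphi_n\,d\tau+c(1+a)^{-1/2}.$$
Let first $n\to\infty$ and then $a\to\infty$. This gives $\bar\nu(\mathcal S)=0$. ∎

### 4.3 Two dimensions: a counterexample

One would like Theorem 4.1 to hold for every Gaussian random potential. It does not.

**Theorem 4.6.** *Let $d=2$, $B_{12}=1$ and $C(x)=\cos(\sqrt2\,x_1)$. There is no constant $W$ such that $\mathbb E\,\nu_\Lambda(I)\le W|\Lambda||I|$ for all large centred cubes $\Lambda$ and all intervals $I\subset[1,2]$.*

*Proof.* Here $V(x)=\xi_1\cos(\sqrt2x_1)+\xi_2\sin(\sqrt2x_1)$ with independent standard normal variables $\xi_1,\xi_2$. Given $\xi_1^2+\xi_2^2$, this potential is bounded and ergodic, so Section 2.3 applies conditionally.

In the Landau gauge, the infinite-volume operator is a direct integral of shifted harmonic oscillators perturbed by $V$. Let $\varepsilon_0<\varepsilon_1<\cdots$ be the eigenvalues of
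$$\tfrac12(-\partial_x^2+x^2)+\xi_1\cos(\sqrt2x)+\xi_2\sin(\sqrt2x)\qquad\text{on }L^2(\mathbb R).$$
The averaged density-of-states measure is then $(2\pi)^{-1}\sum_n\mathbb P\{\varepsilon_n\in\cdot\,\}$. By (2.6), a Wegner estimate would imply $\mathbb P\{|\varepsilon_1-\frac32|<\delta\}=O(\delta)$.

In the oscillator basis,
$$|\langle n|\mathrm e^{i\sqrt2x}|1\rangle|^2=\mathrm e^{-1}(n-1)^2/n!\,.$$
The cosine couples $|1\rangle$ to odd $n$, and the sine couples it to even $n$. The first-order shift of $\varepsilon_1$ vanishes, and second-order perturbation theory gives
$$\varepsilon_1=\tfrac32-\frac{\xi_1^2}{\mathrm e}\sum_{n\text{ odd}}\frac{n-1}{n!}-\frac{\xi_2^2}{\mathrm e}\sum_{n\text{ even}}\frac{n-1}{n!}+O(|\xi|^3)=\tfrac32+\frac{\xi_2^2-\xi_1^2}{\mathrm e^2}+O(|\xi|^3).$$
Thus the analytic function $\varepsilon_1$ has a non-degenerate saddle point at $\xi=0$. By the Morse lemma, $\mathbb P\{|\varepsilon_1-\frac32|<\delta\}\ge c\,\delta\log(1/\delta)$ for small $\delta$. This is a contradiction. ∎

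**Remark 4.7.** The potential in Theorem 4.6 is not ergodic, and two questions remain open here. We do not know whether $\nu$ is absolutely continuous when $B$ is invertible and (P) fails, even for $C$ in the Schwartz class. Nor do we know whether the density in Theorem 4.4 is always locally bounded.

## Appendix A. Averaging along Sign-Changing Fields

**Proposition A.1.** *Assume (C), and let $V$ be Gaussian with $C\in L^1$. Let $Y$ be a real, jointly measurable field which is a translation-covariant functional of $\xi$. Suppose that $\mathbb EY(0)^2<\infty$ and that the spectral measure $\varrho$ of $Y$ is concentrated on $\{f>0\}$. Then*
$$\sup_\Lambda\,|\Lambda|^{-1}\,\big|\mathbb E\operatorname{Tr}\big[Y\varphi(H_{\Lambda,\mathrm D}(A,V))\big]\big|\longrightarrow0\qquad\text{as }\int\varphi\to0,$$
*uniformly over continuous $\varphi:\mathbb R\to[0,1]$ with compact support in $(-\infty,E_0]$.*

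*Proof.* By the heat-kernel bound, $\sum_i\varphi(E_i)|\psi_i(x)|^2$ has second moments bounded uniformly in $x$, $\Lambda$ and $\varphi$. All approximations below are therefore uniform in $\Lambda$ and $\varphi$.

*Step 1: reduction to one direction in $\mathcal H$.* Choose a real, even $\hat\Gamma\in C_0^\infty(\{f>0\})$ with $\int|1-\hat\Gamma|^2d\varrho$ small. Then $\Gamma$ is a Schwartz function in $\mathcal H$. Replacing $Y$ by $Y*\Gamma$ changes the expectation by a small multiple of $|\Lambda|$. The new expectation is
$$\int\mathbb E\Big[Y(y)\operatorname{Tr}\big[\Gamma(\cdot-y)\varphi(H(V))\big]\Big]\,dy .$$
Points $y$ at distance more than $R$ from $\Lambda$ contribute at most $c|\Lambda|\int_{|x|>R}|\Gamma|$. The other points fill a volume of at most $(1+2R)^d|\Lambda|$. By homogeneity it suffices to prove
$$\mathbb E\Big[Y(0)\operatorname{Tr}\big[\Gamma\varphi(H(V))\big]\Big]\longrightarrow0\qquad\text{uniformly in }\Lambda.\tag{A.1}$$

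*Step 2: integration by parts.* Normalize $\Gamma=J*q$ so that $\|\Gamma\|_{\mathcal H}=\|q\|_2=1$. Then $V=V^\perp+\lambda\Gamma$, where $\lambda=\xi(q)$ is standard normal and independent of $\xi^\perp=\xi-\lambda q$. By density in $L^2(\mathbb P)$ and linearity, we may replace $Y(0)$ in (A.1) by $Y_0(\xi^\perp)\,\omega(\lambda)$. Here $Y_0$ is bounded and $\omega\in C_0^\infty((-T,T))$ for some $T$.

Put $F(E)=\int_E^\infty\varphi$ and $\Xi(\lambda)=\operatorname{Tr}F(H(V^\perp+\lambda\Gamma))$. Then $\Xi'(\lambda)=-\operatorname{Tr}[\Gamma\varphi(H(V))]$. Gaussian integration by parts gives
$$\big|\mathbb E[Y_0\,\omega(\lambda)\,\Xi'(\lambda)]\big|=\big|\mathbb E\big[Y_0\,(\lambda\omega-\omega')(\lambda)\,(\Xi(\lambda)-\Xi(0))\big]\big|\le c\,\mathbb E\big[\mathbf 1_{\{|\lambda|\le T\}}\,|\Xi(\lambda)-\Xi(0)|\big].$$

Choose $\tilde u(x)=c'(1+|x|)^{-d-1}$ with $\tilde u\ge T|\Gamma|$. For $|\lambda|\le T$, both $V$ and $V^\perp$ lie between $V-\tilde u$ and $V+\tilde u$. Since $F$ is non-increasing, the min-max principle yields
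$$|\Xi(\lambda)-\Xi(0)|\le\operatorname{Tr}F(H(V-\tilde u))-\operatorname{Tr}F(H(V+\tilde u))=\int_{-1}^1\operatorname{Tr}\big[\tilde u\,\varphi(H(V+s\tilde u))\big]\,ds .$$

*Step 3: monotone averaging.* Decompose $\Lambda$ into cells. By the heat-kernel bound and the decay of $\tilde u$, the cells far from the origin make a small contribution to the expectation of the last integral. The number of remaining cells is bounded, and $\tilde u$ has a positive lower bound on them.

For such a cell $Q$, let $g_k$ be an orthonormal eigenbasis of $H_{Q,\mathrm N}(A,0)$ with eigenvalues $\mu_k$. We must estimate
$$\sum_k\mathbb E\int_{-1}^1\langle g_k,\varphi(H(V+s\tilde u))g_k\rangle\,ds.\tag{A.2}$$
Apply Lemma 3.3, with $\vartheta=0$ and $u=\tilde u/\|\tilde u\|_\infty$, on finitely many adjacent $s$-intervals. It bounds each term by $c\int\varphi$. By (2.5), the terms with $\mu_k\le a$ contribute at most $c\,a^{d/2}\int\varphi$ for $a\ge1$.

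For the other terms, let $\psi$ be an eigenfunction of $H(v)$, $v=V+s\tilde u$, with eigenvalue at most $E_0$. Let $Q^+$ be the $1$-neighbourhood of $Q$. Use (2.3) and (2.4) with a cut-off $\theta$ that equals $1$ on $Q$, vanishes outside $Q^+$ and satisfies $|\nabla\theta|\le1$. This gives
$$\sum_{\mu_k>a}|\langle g_k,\psi\rangle|^2\le\frac1{2a}\|\Pi\psi\|^2_{L^2(Q)}\le\frac ca\big(1+\|v\|^2_{L^d(Q^+)}\big)\|\psi\|^2_{L^2(Q^+\cap\Lambda)}.$$
Sum over the eigenfunctions with weights $\varphi(E_i)$. The Cauchy–Schwarz inequality and the heat-kernel bound show that the terms with $\mu_k>a$ contribute at most $c/a$.

Hence (A.2) is at most $c\,(a^{d/2}\int\varphi+a^{-1})$. Letting first $\int\varphi\to0$ and then $a\to\infty$ proves (A.1). ∎

## References

[BHL] K. Broderix, D. Hundertmark, H. Leschke, Continuity properties of Schrödinger semigroups with magnetic fields. Rev. Math. Phys. **12** (2000), 181–225.

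[Bog] V. I. Bogachev, *Gaussian Measures*. Amer. Math. Soc., Providence, 1998.

[BS] M. Sh. Birman, M. Z. Solomyak, Remarks on the spectral shift function. J. Soviet Math. **3** (1975), 408–419.

[CH] J.-M. Combes, P. D. Hislop, Localization for some continuous, random Hamiltonians in $d$-dimensions. J. Funct. Anal. **124** (1994), 149–180.

[FHLM] W. Fischer, T. Hupfer, H. Leschke, P. Müller, Existence of the density of states for multi-dimensional continuum Schrödinger operators with Gaussian random potentials. Commun. Math. Phys. **190** (1997), 133–141.

[HK] P. D. Hislop, F. Klopp, The integrated density of states for some random operators with nonsign definite potentials. J. Funct. Anal. **195** (2002), 12–47.

[HLMW] T. Hupfer, H. Leschke, P. Müller, S. Warzel, The absolute continuity of the integrated density of states for magnetic Schrödinger operators with certain unbounded random potentials. Commun. Math. Phys. **221** (2001), 229–254; arXiv:math-ph/0105046.

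[Klo] F. Klopp, Localization for some continuous random Schrödinger operators. Commun. Math. Phys. **167** (1995), 553–569.

[LPTV] K. Leonhardt, N. Peyerimhoff, M. Tautenhahn, I. Veselić, Wegner estimate and localization for alloy-type models with sign-changing exponentially decaying single-site potentials. Rev. Math. Phys. **27** (2015); arXiv:1309.0109.

[Tau] M. Tautenhahn, Wegner estimate for discrete Schrödinger operators with Gaussian random potentials. Random Oper. Stoch. Equ. **27** (2019); arXiv:1712.06377.

[Uek] N. Ueki, Wegner estimates and localization for Gaussian random potentials. Publ. Res. Inst. Math. Sci. **40** (2004), 29–90.

[Ves] I. Veselić, Lipschitz-continuity of the integrated density of states for Gaussian random potentials. Lett. Math. Phys. **97** (2011), 25–27; arXiv:1012.0393.

[Weg] F. Wegner, Bounds on the density of states in disordered systems. Z. Phys. B **44** (1981), 9–15.
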